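\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\bar{x}}
\newcommand{\mb}{\bar{m}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Rx}{R_{\mathrm{x}}}

\begin{document}

\title{Optimal Low-Rate Codes are Not\\ Universally Decodable, Even Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how reliable a code can be if one decoder must match maximum-likelihood decoding on all discrete memoryless channels close to a given one. For every positive channel with at least two more outputs than inputs, and every input composition, the supremum of the exponents of the maximal error probability of such codes is the value of a single-letter semidefinite program. This value is at most the zero-rate random-coding exponent. Wherever the reliability function exceeds it, the reliability function is not universally attainable on any neighbourhood of the channel. For binary inputs, this covers every rate at which expurgation improves on random coding. At each such rate, we show that an uncertainty between two channels at squared Hellinger distance $t$ can cost an amount linear in $t$. We also show that maximum mutual information (MMI) decoding is strictly suboptimal at these rates whenever the likelihood ratio takes at least four values.
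\end{abstract}

\section{Introduction}

The reliability function of a discrete memoryless channel (DMC) is the best exponential decay of the error probability at a given rate. It equals the random-coding exponent above the critical rate and the expurgated exponent at rate zero, and in between it is in general unknown \cite{gallager,sgb}. At low rates the expurgated exponent is the larger of the two, because it comes from codebooks with no close pairs of codewords.

Both exponents were first derived for maximum-likelihood (ML) decoding. For the random-coding exponent, knowledge of the channel is unnecessary: Goppa's maximum mutual information (MMI) decoder \cite{goppa} attains it on all DMCs at once \cite[Thm.~10.8]{ck}. This has been extended to much larger families of channels \cite{fl,ef}. In those results the benchmark is the ML error probability averaged over an ensemble, which can be far larger than that of a good codebook. Csisz\'ar and K\"orner asked whether the expurgated exponent is also universally attainable \cite{ck81}, and Tamir and Merhav proposed an affirmative answer for decoders based on mutual information \cite{tm}. Moeini, Dalai and Guill\'en i F\`abregas \cite{mdg} recently showed that the answer is negative in general. Their example is a pair of low-noise channels with two inputs and four outputs that differ by a swap of two output letters, and MMI decoding fails on both. It leaves open whether the failure is exceptional and whether it persists when the channel is known approximately. They also ask for which channels MMI decoding attains the expurgated exponent.

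In this work, we show that the failure is the rule, that arbitrarily small uncertainty causes it, and that it has an exact threshold. Let $W$ be any channel with positive transition probabilities and $|\mcl Y|\ge|\mcl X|+2$, and let $B_W$ be its matrix of Bhattacharyya coefficients. Call a sequence of codes locally universal at $W$ if its decoders match the ML error exponent of its own codebooks on a neighbourhood of $W$. Our main result (Theorems~\ref{thm:conv} and~\ref{thm:exact}) is that the supremum of the maximal-error exponents of such sequences with composition $Q$ is
\begin{align}\label{eq:delta}
\Delta(Q,W)\triangleq\max_P\,\E_P\big[-\log B_W(X,\bar X)\big].
\end{align}
The maximum is over the distributions $P$ with both marginals $Q$ for which the matrix $P(x,\bx)/B_W(x,\bx)$ is symmetric and positive semidefinite. It follows that at low rates the reliability function, whatever its value, is not universally attainable on any neighbourhood of $W$ (Corollary~\ref{cor:rel}). For binary inputs this holds at every rate at which the expurgated exponent exceeds the random-coding exponent. At these rates we also quantify the loss (Theorem~\ref{thm:bin}) and show that MMI decoding is strictly suboptimal on almost every channel with at least four outputs (Theorem~\ref{thm:mmi}).

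Like the argument of \cite{mdg}, our converse uses outputs that are likely under one message and channel, and also under another message and another channel. For a fixed number of hypotheses, conditions of this kind are part of the competitive minimax theory of Feder and Merhav \cite{fm}, whose decoder we use for achievability. Other impossibility results concern erasure/list decoding \cite{hwm} and classical-quantum channels with an unknown unitary rotation of the output \cite{whmc}. Our perturbation is also a rotation, applied to the square roots of the rows of a classical channel.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:conv} proves the converse, and Section~\ref{sec:ach} shows that it is tight. Sections~\ref{sec:bin} and~\ref{sec:mmi} treat binary-input channels.

\section{Preliminaries}\label{sec:prel}

Logarithms are natural and the alphabets $\mcl X,\mcl Y$ are finite. \emph{All channels in this paper have strictly positive transition probabilities}, and $W$ always has at least two distinct rows. A code $(f,\phi)$ of length $n$ has $M\ge2$ distinct codewords $\bs x_m=f(m)$. Its error probability on a channel $V$ given message $m$ is $p_{e,m}(V,f,\phi)$, with maximum $p_{e,\max}$ and average $p_e$.

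A \emph{code sequence} contains one code for each $n$ in an infinite set, and limits are taken along this set. It has rate $R$ if $\liminf\frac1n\log M_n\ge R$. It has composition $Q$ if the codewords of the $n$th code share a type $Q_n\to Q$. It \emph{achieves} $E$ on $V$ if $\liminf-\frac1n\log p_{e,\max}(V,f_n,\phi_n)\ge E$.

For a family $\mcl W$, let $E(R,\mcl W)$ be the supremum of the exponents that one sequence of rate $R$ achieves on all of $\mcl W$. For a single channel this is the reliability function $E(R,W)$, in its $\limsup$ form. We write $E(R,Q,W)$ when the composition is prescribed. A function $E^*(V)$ is \emph{universally attainable} on $\mcl W$ at rate $R$ if one sequence of rate $R$ achieves $E^*(V)$ on every $V\in\mcl W$. This is weaker than the requirement of \cite[Def.~10.7]{ck}, so our negative results apply to that definition as well.

We use two standard reductions. Discarding the worse half of the messages turns an average-error exponent on one channel into a maximal-error exponent. Keeping the largest type class and passing to a subsequence produces a composition.

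\begin{definition}
Let $\phi^V_n$ be the ML decoder of $f_n$ for $V$. A code sequence is \emph{locally universal} at $W$ if, for every $V$ in some neighbourhood of $W$,
\begin{align}
\frac1n\log\frac{p_e(V,f_n,\phi_n)}{p_e(V,f_n,\phi_n^V)}\to0 .
\end{align}
\end{definition}

For a channel $V$, let $u_x\in\mathbb R^{\mcl Y}$ be the unit vector with entries $\sqrt{V(y|x)}$. Put $B_V(x,\bx)\triangleq\langle u_x,u_{\bx}\rangle$ and $d_V\triangleq-\log B_V$. Products, quotients and powers of matrices are entrywise. Let $\mcl P(Q)$ be the set of distributions on $\mcl X^2$ with both marginals $Q$, and let $I(P)$ be the mutual information of $P$. The expurgated exponent is
\begin{align}
\Eex(R,Q,W)\triangleq\min_{P\in\mcl P(Q):\,I(P)\le R}\ \E_P[d_W]+I(P)-R ,
\end{align}
and $\Er(R,Q,W)$ denotes the constant-composition random-coding exponent. Both are at most $E(R,Q,W)$.

Let $Q$ have full support and let $G$ be a symmetric matrix with positive entries. There is a unique positive vector $\beta$ such that $\beta(x)\beta(\bx)G(x,\bx)$ lies in $\mcl P(Q)$, and it depends continuously on $G$. Indeed, $\log\beta$ is the minimizer of the strictly convex and coercive function $z\mapsto\sum G(x,\bx)e^{z(x)+z(\bx)}-2\sum Q(x)z(x)$. We call this distribution the \emph{scaling} of $G$.

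For $0\le\gamma\le1$, let $P_\gamma$ be the scaling of $B_W^\gamma$. On $\mcl P(Q)$, the function $\gamma\E_P[d_W]+I(P)$ equals $D(P\|P_\gamma)$ plus a constant, so $P_\gamma$ is its unique minimizer. Put
\begin{align}
\Rx\triangleq I(P_1),\qquad R_0\triangleq\E_{P_1}[d_W]+\Rx,\qquad D_0\triangleq\E_{Q\times Q}[d_W].
\end{align}
It is classical that $R_0=\Er(0,Q,W)$, that $\Eex(R,Q,W)\to D_0$ as $R\downarrow0$, and that $\Eex(R,Q,W)>\Er(R,Q,W)$ exactly when $R<\Rx$ \cite[Ch.~10]{ck}.

Let $\mcl S(V)$ be the set of symmetric distributions $P$ on $\mcl X^2$ for which $P/B_V$ is positive semidefinite. Then $\Delta(Q,W)$ in \eqref{eq:delta} is the maximum of $\E_P[d_W]$ over $\mcl S(W)\cap\mcl P(Q)$. The following bounds are proved in Appendix~\ref{app:delta}.

\begin{lemma}\label{lem:delta}
If $Q$ has full support, then $R_0-\Rx\le\Delta(Q,W)\le R_0<D_0$. The first inequality is an equality when $|\mcl X|=2$.
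\end{lemma}

Next we recall how well two words can be distinguished. For $0\le s\le1$, define
\begin{align}
\mu_s(P;V,V')\triangleq-\sum_{x,\bx}P(x,\bx)\log\sum_yV(y|x)^sV'(y|\bx)^{1-s}.
\end{align}
Put $C(P;V,V')\triangleq\max_s\mu_s(P;V,V')$ and $C(P;V)\triangleq C(P;V,V)$. Then $C(P;V)\ge\E_P[d_V]$, with equality when $P$ is symmetric. For fixed $V,V'$ and real $\lambda,\lambda'$, and uniformly over words $\bs x,\bar{\bs x}$ with joint type $P$,
\begin{align}\label{eq:two}
&-\frac1n\log\sum_{\bs y}\min\big\{e^{n\lambda}V^n(\bs y|\bs x),\,e^{n\lambda'}V'^n(\bs y|\bar{\bs x})\big\}\notag\\
&\qquad=\max_{0\le s\le1}\big\{\mu_s(P;V,V')-s\lambda-(1-s)\lambda'\big\}+o(1).
\end{align}
This is the standard binary hypothesis testing estimate \cite{sgb}. One direction is $\min\{a,b\}\le a^sb^{1-s}$, and the other follows from the method of types and the minimax theorem. In particular, if two codewords have joint type $P$, then under any decoder
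\begin{align}\label{eq:pair}
p_{e,m}+p_{e,\mb}\ge e^{-n(C(P;V)+o(1))}.
\end{align}

Finally, let $N_n(P)$ be the number of ordered pairs of distinct messages whose codewords have joint type $P$, divided by $M_n$. The points $(P,\frac1n\log N_n(P))$ with $N_n(P)>0$ form a finite subset of a fixed compact set. Along a subsequence, these finite sets converge in the Hausdorff metric to a nonempty compact set $K$, which we call a \emph{limit spectrum}. We always pass to such a subsequence. By \eqref{eq:two}, the union bound
\begin{align*}
\frac1{M_n}\sum_{m\ne\mb}\sum_{\bs y}\min\{V^n(\bs y|\bs x_m),V^n(\bs y|\bs x_{\mb})\}
\end{align*}
on the average ML error probability has exponent
\begin{align}\label{eq:U}
U(V)\triangleq\min_{(P,a)\in K}\big\{C(P;V)-a\big\}.
\end{align}
Hence $U(V)\le E(R,V)$ for a sequence of rate $R$. We do not assume that the union bound is tight.

\section{A Converse for Universal Decoding}\label{sec:conv}

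We first show that a decoder which matches the union bound on two channels also satisfies a union bound across them. We then show that this cross bound fails for two nearby channels unless the codebook contains close pairs.

\begin{lemma}\label{lem:cross}
Let $\lambda\le U(V)$ and $\lambda'\le U(V')$. Suppose that the same decoders give $p_e\le e^{-n(\lambda-o(1))}$ on $V$ and $p_e\le e^{-n(\lambda'-o(1))}$ on $V'$. Then, for every $(P,a)\in K$,
\begin{align}\label{eq:cross}
\max_{0\le s\le1}\big\{\mu_s(P;V,V')-s\lambda-(1-s)\lambda'\big\}\ge a .
\end{align}
\end{lemma}

\begin{proof}
Put $p_m(\bs y)\triangleq e^{n\lambda}V^n(\bs y|\bs x_m)$ and $p'_m(\bs y)\triangleq e^{n\lambda'}V'^n(\bs y|\bs x_m)$, and define
\begin{align*}
S(p,p')\triangleq\sum_{m\ne\mb}\sum_{\bs y}\min\{p_m(\bs y),p'_{\mb}(\bs y)\},\qquad
\mcl E(p)\triangleq\sum_m\sum_{\bs y:\,\phi_n(\bs y)\ne m}p_m(\bs y).
\end{align*}
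Fix $\bs y$ and $\tau>0$. Let $\mcl L=\{m:p_m(\bs y)>\tau\}$ and $\mcl L'=\{m:p'_m(\bs y)>\tau\}$ have sizes $k$ and $k'$. The number of pairs $(m,\mb)\in\mcl L\times\mcl L'$ with $m\ne\mb$ is at most
\begin{align*}
2k(k-1)+2k'(k'-1)+|\mcl L\setminus\{\phi_n(\bs y)\}|+|\mcl L'\setminus\{\phi_n(\bs y)\}| .
\end{align*}
Indeed, if $j=\max\{k,k'\}\ge2$, the number is at most $j^2\le2j(j-1)$. Otherwise there is at most one such pair, and one of its two messages differs from $\phi_n(\bs y)$. Integrating over $\tau$ and summing over $\bs y$ gives
\begin{align}
S(p,p')\le2S(p,p)+2S(p',p')+\mcl E(p)+\mcl E(p').
\end{align}
By the hypotheses, each term on the right is at most $M_ne^{o(n)}$. To obtain \eqref{eq:cross}, keep on the left only the pairs of type $P_n$, where $(P_n,\frac1n\log N_n(P_n))\to(P,a)$, and apply \eqref{eq:two}.
\end{proof}

The next lemma, proved in Appendix~\ref{app:rot}, perturbs a channel without changing its Bhattacharyya distances.

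\begin{lemma}\label{lem:rot}
Let $|\mcl Y|\ge|\mcl X|+2$, and let the vectors $u_x$ of $V$ be linearly independent. Let $v$ be a unit vector in their span and put $\xi_x\triangleq\langle u_x,v\rangle$. Let $P$ be symmetric and not diagonal. Then there are channels $V_\theta$, tending to $V$ as $\theta\to0$, such that $B_{V_\theta}=B_V$ and
\begin{align}
\sum_y\sqrt{V(y|x)V_\theta(y|\bx)}&=B_V(x,\bx)-(1-\cos\theta)\xi_x\xi_{\bx},\label{eq:rot1}\\
C(P;V,V_\theta)&=\E_P[d_V]+(1-\cos\theta)\sum_{x,\bx}\frac{P(x,\bx)}{B_V(x,\bx)}\xi_x\xi_{\bx}+O(\theta^4).\label{eq:rot2}
\end{align}
If $\mcl X=\{0,1\}$ and $\xi_0=-\xi_1$, then $V_\theta$ can be chosen independently of $P$, and the remainder is uniform over all $P$ with $P(0,1)$ bounded away from zero.
\end{lemma}

Now let $|\mcl Y|\ge|\mcl X|+2$, and consider a sequence of composition $Q$ that is locally universal at $W$, on an open neighbourhood $\mcl N$. Its decoders match ML decoding, so they match the union bound. Lemma~\ref{lem:cross} therefore applies to all $V,V'\in\mcl N$ with $\lambda=U(V)$ and $\lambda'=U(V')$.

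The function $U$ is locally Lipschitz, so by Rademacher's theorem it is differentiable almost everywhere. The vectors $u_x$ are linearly independent for almost every $V$. Let $\mcl D$ be the dense subset of $\mcl N$ on which both properties hold. Fix $V\in\mcl D$ and a minimizer $(P,a)$ in \eqref{eq:U}. We show that $P\in\mcl S(V)$. This is clear if $P$ is diagonal, so assume that it is not.

\emph{Step 1: the dominant error event is balanced.}
The rows of $V$ are distinct, so $s\mapsto\mu_s(P;V,V)$ is strictly concave. It vanishes at $0$ and $1$, and hence has a unique maximizer $\sigma\in(0,1)$. Define a distribution $T$ on $(X,\bar X,Y)$ by
\begin{align}
T(x,\bx,y)\triangleq\alpha(x,\bx)V(y|x)^\sigma V(y|\bx)^{1-\sigma},
\end{align}
where $\alpha$ is chosen so that the marginal on $\mcl X^2$ is $P$. Let
\begin{align*}
\Phi(V',V'')\triangleq\max_s\big\{\mu_s(P;V',V'')-sU(V')-(1-s)U(V'')\big\}.
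\end{align*}
By \eqref{eq:cross}, $\Phi\ge a$ on $\mcl N^2$, and equality holds at $(V,V)$. Let $\zeta(y|x)$ have zero row sums. Since $\sigma$ is the unique maximizer, the derivatives of $\Phi(V+\tau\zeta,V)$ and $\Phi(V,V+\tau\zeta)$ at $\tau=0$ exist, and they equal
\begin{align*}
-\sigma\Big(\sum_{x,y}T_{XY}(x,y)\frac{\zeta(y|x)}{V(y|x)}+\partial_\zeta U(V)\Big)
\quad\text{and}\quad
-(1-\sigma)\Big(\sum_{x,y}T_{\bar XY}(x,y)\frac{\zeta(y|x)}{V(y|x)}+\partial_\zeta U(V)\Big).
\end{align*}
Both vanish. As $\zeta$ is arbitrary, $T_{XY}(x,\cdot)-T_{\bar XY}(x,\cdot)$ is a multiple of $V(\cdot|x)$ for each $x$. The multiple is zero because the two marginals of $P$ are equal. Thus
\begin{align}\label{eq:bal}
\sum_{x,\bx}T(x,\bx,y)\psi(x)=\sum_{x,\bx}T(x,\bx,y)\psi(\bx)\quad\text{for every $y$ and every function $\psi$.}
\end{align}

\emph{Step 2: $P$ is symmetric.}
Suppose that $\sigma>1/2$. Choose $x_0\ne\bx_0$ with $P(x_0,\bx_0)>0$. Choose outputs $y,y'$ such that $\rho(x)\triangleq V(y'|x)/V(y|x)$ satisfies $\rho(x_0)\ne\rho(\bx_0)$. Note that $T(x,\bx,y')=T(x,\bx,y)\rho(x)^\sigma\rho(\bx)^{1-\sigma}$. Applying \eqref{eq:bal} at $y'$ with $\psi=\rho^{\sigma-1}$ gives
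\begin{align}\label{eq:amgm}
\sum_{x,\bx}T(x,\bx,y)\rho(x)^{2\sigma-1}\rho(\bx)^{1-\sigma}=\sum_{x,\bx}T(x,\bx,y)\rho(x)^\sigma .
\end{align}
The weighted arithmetic--geometric mean inequality gives
\begin{align*}
\rho(x)^{2\sigma-1}\rho(\bx)^{1-\sigma}\le\tfrac{2\sigma-1}{\sigma}\rho(x)^\sigma+\tfrac{1-\sigma}{\sigma}\rho(\bx)^\sigma ,
\end{align*}
strictly at $(x_0,\bx_0)$. Together with \eqref{eq:bal} at $y$ for $\psi=\rho^\sigma$, this makes the left side of \eqref{eq:amgm} strictly smaller than the right side, a contradiction. The case $\sigma<1/2$ follows by exchanging $x$ and $\bx$. Hence $\sigma=1/2$, and \eqref{eq:bal} says that $\sum_{\bx}(\alpha(x,\bx)-\alpha(\bx,x))u_{\bx}=0$ for every $x$. By linear independence, $\alpha$ is symmetric, and so is $P=\alpha B_V$.

\emph{Step 3: $P/B_V$ is positive semidefinite.}
Let $K_{\mathrm s}$ be the compact set of $(P',a')\in K$ with $P'$ symmetric. We have shown that
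\begin{align}\label{eq:gram}
U(V')=\min_{(P',a')\in K_{\mathrm s}}\big\{\E_{P'}[d_{V'}]-a'\big\}
\end{align}
for all $V'\in\mcl D$. By continuity, this holds for all $V'\in\mcl N$. Thus, on $\mcl N$, the function $U$ depends only on the Bhattacharyya matrix.

Suppose that $\sum_{x,\bx}\xi_x\xi_{\bx}P(x,\bx)/B_V(x,\bx)<0$ for some vector $\xi$. By linear independence, after rescaling $\xi$ we have $\xi_x=\langle u_x,v\rangle$ for a unit vector $v$ in the span of the $u_x$. For small $\theta\ne0$, Lemma~\ref{lem:rot} gives a channel $V_\theta\in\mcl N$ with $C(P;V,V_\theta)<\E_P[d_V]$. By \eqref{eq:gram}, $U(V_\theta)=U(V)$. Then \eqref{eq:cross} gives
\begin{align*}
C(P;V,V_\theta)\ge U(V)+a=\E_P[d_V],
\end{align*}
a contradiction. Hence $P\in\mcl S(V)$.

Now let $V\to W$ within $\mcl D$. By compactness, the minimizers accumulate at a minimizer $(P,a)$ for $W$ with $P\in\mcl S(W)\cap\mcl P(Q)$. Then $C(P;W)=\E_P[d_W]\le\Delta(Q,W)$. Since $P$ is a limit of joint types of pairs of codewords, \eqref{eq:pair} bounds the maximal error probability from below. We have proved the following.

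\begin{theorem}\label{thm:conv}
Let $|\mcl Y|\ge|\mcl X|+2$, and let a code sequence of composition $Q$ be locally universal at $W$. Then, for each of its limit spectra, the minimum defining $U(W)$ is attained at some $(P,a)$ with $P\in\mcl S(W)$. In particular, its codebooks achieve no exponent larger than $\Delta(Q,W)$ on $W$, whatever decoders are used.
\end{theorem}

\begin{corollary}\label{cor:rel}
Let $|\mcl Y|\ge|\mcl X|+2$ and $R>0$, and let $Q$ have full support. If $E(R,Q,W)>\Delta(Q,W)$, then no sequence of rate $R$ and composition $Q$ achieves $E(R,Q,V)$ on all $V$ in a neighbourhood of $W$. The hypothesis holds for all sufficiently small $R$, and for all $R<\Rx$ when $|\mcl X|=2$.

Likewise, if $E(R,W)>\max_{Q'}\Delta(Q',W)$, then $E(R,\cdot)$ is not universally attainable on any neighbourhood of $W$.
\end{corollary}

\begin{proof}
ML decoding cannot beat $E(R,Q,V)$ along any subsequence. A sequence as in the first claim would therefore be locally universal, contradicting Theorem~\ref{thm:conv}. The stated ranges of rates follow from Lemma~\ref{lem:delta}, because $\Eex(R,Q,W)\ge R_0-R$ and $\Eex(R,Q,W)\to D_0$ as $R\downarrow0$. For the last claim, first extract a sequence with a composition, and then argue in the same way.
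\end{proof}

For the usual ensembles, the first part of Theorem~\ref{thm:conv} covers the whole range $R<\Rx$ on every input alphabet. Consider the spectrum
\begin{align}\label{eq:rand}
K=\big\{(P,R-I(P)):P\in\mcl P(Q),\ I(P)\le R'\big\}.
\end{align}
This is the spectrum of a typical random constant-composition code when $R'=2R$, and that of its expurgated version when $R'=R$; see \cite{bf,merhav}.

\begin{corollary}\label{cor:rand}
Let $|\mcl Y|\ge|\mcl X|+2$, let $Q$ have full support, and let $0<R'<\Rx$. No sequence of composition $Q$ with limit spectrum \eqref{eq:rand} is locally universal at $W$.
\end{corollary}

\begin{proof}
By continuity, $I(P_\gamma)=R'$ for some $\gamma\in(0,1)$. On the set $I(P)\le R'$, the distribution $P_\gamma$ uniquely minimizes $\gamma\E_P[d_W]+I(P)$ and also maximizes $I(P)$. Hence it uniquely minimizes $\E_P[d_W]+I(P)$ there. Being symmetric, it gives the only minimizer in \eqref{eq:U}. But $P_\gamma/B_W$ has entries $\beta(x)\beta(\bx)B_W(x,\bx)^{\gamma-1}$, so any two distinct rows of $W$ give it a negative $2\times2$ principal minor. Thus $P_\gamma\notin\mcl S(W)$.
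\end{proof}

\begin{remark}
Theorem~\ref{thm:conv} does not prevent a channel-independent code from achieving more than $\Delta(Q,W)$. The codes that attain $\Er(R,Q,\cdot)$ with MMI decoding do so for binary inputs and $R<\Rx$. The theorem says that ML decoding of any such code is exponentially better on some channels arbitrarily close to $W$.
\end{remark}

\begin{remark}
Some condition on the alphabets is needed. If $|\mcl X|=|\mcl Y|=2$, a constant-composition code has the same ML decoder on all channels near $W$. We do not settle the remaining cases with $|\mcl Y|\le|\mcl X|+1$, nor channels with zero entries. For nonbinary inputs, Corollary~\ref{cor:rel} also leaves open the rates at which $\Er(R,Q,W)<E(R,Q,W)\le\Delta(Q,W)$.
\end{remark}

\section{Codes That Approach the Threshold}\label{sec:ach}

We now show that $\Delta(Q,W)$ cannot be lowered. The codewords are chosen in pairs, and the frequencies of the pair types are arranged so that \eqref{eq:cross} follows from the Cauchy--Schwarz inequality.

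Let $Q$ have full support and fix $E<\Delta(Q,W)$. Mixing a maximizer in \eqref{eq:delta} with a small multiple of $P_1$ gives a distribution $P^\circ\in\mcl S(W)\cap\mcl P(Q)$ with positive entries and $E^\circ\triangleq\E_{P^\circ}[d_W]>E$. By Lemma~\ref{lem:delta}, $E^\circ<D_0$. Put
\begin{align}
A\triangleq P^\circ/B_W,\qquad F(P)\triangleq\sum_{x,\bx}P(x,\bx)\log\frac{P(x,\bx)}{A(x,\bx)},
\end{align}
so that $F(P^\circ)=-E^\circ$. For a channel $V$, let $P^V$ be the scaling of $AB_V$, with scaling vector $\beta_V$, and put $\lambda_V\triangleq2\sum_xQ(x)\log\beta_V(x)$. These depend continuously on $V$, with $P^W=P^\circ$ and $\lambda_W=0$.

Let $u_x$ and $u'_x$ be the vectors of two channels $V$ and $V'$. Since $A$ is positive semidefinite, the Cauchy--Schwarz inequality shows that the entries
\begin{align*}
G(x,\bx)\triangleq A(x,\bx)\big\langle\beta_V(x)u_x,\,\beta_{V'}(\bx)u'_{\bx}\big\rangle
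\end{align*}
sum to at most one. Hence, for every $P\in\mcl P(Q)$,
\begin{align}\label{eq:cs}
F(P)+\mu_{1/2}(P;V,V')-\frac{\lambda_V+\lambda_{V'}}2=\sum_{x,\bx}P(x,\bx)\log\frac{P(x,\bx)}{G(x,\bx)}\ge0 .
\end{align}
Equality holds when $V'=V$ and $P=P^V$.

Let $\mcl B$ be the closed ball of distributions of radius $\eta$ about $P^\circ$. Put $F_0\triangleq\max_{\mcl B}F$ and $r\triangleq F_0-\min_{\mcl B}F$. Let $\mcl N$ be a compact neighbourhood of $W$, small enough that $P^V$ is interior to $\mcl B$ for all $V\in\mcl N$. Below, $\epsilon$ denotes quantities that can be made arbitrarily small by taking first $\eta$ small, then $\mcl N$ small, and then $n$ large.

Fix types $Q_n\to Q$. For each $n$-type $P\in\mcl B\cap\mcl P(Q_n)$, draw $\lceil e^{n(F_0-F(P))}\rceil$ independent pairs of words, each uniform among the pairs with joint type $P$. The codebook consists of all these words, and we call the two words of a pair \emph{partners}. The rate is positive because $F_0>F(P^\circ)$ by strict convexity, and $M_n\le e^{n(r+o(1))}\le e^{n\epsilon}$.

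Two words that are not partners are independent and uniform on a type class. Their empirical mutual information exceeds $3r$ with probability at most $e^{-n(3r-o(1))}$. By the union bound, we can fix a codebook in which this never happens. By Pinsker's inequality, all non-partners then have joint types within $\epsilon$ of $Q\times Q$.

We use the competitive minimax decoder of \cite{fm},
\begin{align}
\phi_n(\bs y)\in\operatorname*{argmax}_m\ \max_{V'\in\mcl N}e^{n\lambda_{V'}}V'^n(\bs y|\bs x_m).
\end{align}
The inner maximizer can be chosen to depend only on the joint type of $(\bs x_m,\bs y)$, so it lies in a set $\mcl N_n$ of polynomial size. Write $P_{m\mb}$ for the joint type of $(\bs x_m,\bs x_{\mb})$. For $V\in\mcl N$, the Bhattacharyya bound gives
\begin{align}\label{eq:dec}
e^{n\lambda_V}p_{e,m}(V,f_n,\phi_n)\le\sum_{V'\in\mcl N_n}\sum_{\mb\ne m}
\exp\Big(n\Big[\frac{\lambda_V+\lambda_{V'}}2-\mu_{1/2}(P_{m\mb};V,V')\Big]\Big).
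\end{align}
In \eqref{eq:dec}, the partner of $m$ contributes at most $e^{-n(E^\circ-\epsilon)}$. The other words together contribute at most $e^{-n(D_0-\epsilon)}$. Hence the sequence achieves $E$ on $W$.

Now sum \eqref{eq:dec} over $m$. By \eqref{eq:cs}, which holds up to a uniform $o(1)$ on $\mcl P(Q_n)$, the partners contribute at most $e^{n(F_0+o(1))}$. The remaining terms contribute at most $e^{-n(D_0-\epsilon)}$, which is smaller because $F_0\ge-E^\circ>-D_0+\epsilon$. Therefore
\begin{align}
M_n\,p_e(V,f_n,\phi_n)\le e^{n(F_0-\lambda_V+o(1))}.
\end{align}
For a matching lower bound, choose $n$-types in $\mcl B\cap\mcl P(Q_n)$ that converge to $P^V$, and add \eqref{eq:pair} over the partner pairs of these types. Since $P^V$ is symmetric, the equality case of \eqref{eq:cs} gives
\begin{align}
M_n\,p_e(V,f_n,\phi_n^V)\ge e^{n(F_0-F(P^V)-C(P^V;V)-o(1))}=e^{n(F_0-\lambda_V-o(1))}.
\end{align}
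The sequence is thus locally universal at $W$. Together with Theorem~\ref{thm:conv}, this identifies the threshold.

\begin{theorem}\label{thm:exact}
Let $|\mcl Y|\ge|\mcl X|+2$ and let $Q$ have full support. The supremum of the exponents achieved on $W$ by code sequences of composition $Q$ that are locally universal at $W$ equals $\Delta(Q,W)$. It is approached by sequences of positive rate.
\end{theorem}

\section{The Cost of Uncertainty for Binary-Input Channels}\label{sec:bin}

From now on $\mcl X=\{0,1\}$ and no composition is prescribed. Write $B\triangleq B_W(0,1)$ and $\delta_0\triangleq B/(1+B)$. For the equiprobable input, which is optimal for the expurgated exponent, $\Rx=\log2-h_2(\delta_0)$, where $h_2$ is the binary entropy function. Fix $0<R<\Rx$, and let $\delta_R\in(\delta_0,1/2)$ be the Gilbert--Varshamov distance, defined by $h_2(\delta_R)=\log2-R$. Then $\Eex(R,W)=\delta_R\log(1/B)$. Put
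\begin{align}
\Lambda\triangleq\delta_R/\delta_0-1>0 .
\end{align}
Two binary words of the same type have a symmetric joint type $P$. If $\delta$ is their relative distance, then $C(P;W)=\delta\log(1/B)$.

Let $|\mcl Y|\ge4$, and apply Lemma~\ref{lem:rot} to $W$ with $v$ proportional to $u_0-u_1$. Then $\xi_0=-\xi_1=\sqrt{(1-B)/2}$. Put $t\triangleq(1-\cos\theta)(1-B)/2$ and call the resulting channel $W_t$. The coefficients in \eqref{eq:rot1} equal $1-t$ for $x=\bx$ and $B+t$ for $x\ne\bx$. In particular, corresponding rows of $W$ and $W_t$ are at squared Hellinger distance $t$. Equation~\eqref{eq:rot2} becomes
\begin{align}\label{eq:binloss}
C(P;W,W_t)=\delta\log(1/B)-(\delta/\delta_0-1)t+O(t^2),
\end{align}
uniformly over symmetric $P$ with $\delta\ge\delta_0$.

We first bound $E(R,\{W,W_t\})$ from below. For each $r<R$ and all large even $n$, there is a code of rate $r$ in which every codeword has at most $e^{n(R-\log2+h_2(d/n))}$ others at each distance $d$ \cite[Sec.~V]{mdg}. Decode to the message that maximizes $\max\{W^n(\bs y|\bs x_m),W_t^n(\bs y|\bs x_m)\}$. On either channel, a competitor at distance $d$ contributes at most $B^d+(B+t)^d(1-t)^{n-d}$ to the error probability.

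Only distances $d\ge n\delta_R$ occur. The concave function $h_2(\delta)+\delta\log(B+t)+(1-\delta)\log(1-t)$ peaks at $(B+t)/(1+B)$, which is below $\delta_R$ for small $t\ge0$. So both contributions are dominated by $d/n=\delta_R$. Letting $r\uparrow R$ gives, for small $t$,
\begin{align}\label{eq:binlow}
E(R,\{W,W_t\})\ge-\delta_R\log(B+t)-(1-\delta_R)\log(1-t)=\Eex(R,W)-\Lambda t+O(t^2).
\end{align}

For the converse, take a constant-composition sequence of rate $R$ that achieves some $E'\ge E(R,\{W,W_t\})-t^2$ on both channels. By \eqref{eq:pair} and \eqref{eq:binlow}, every point of its limit spectrum has $\delta\ge\delta_R-O(t)$. The union-bound exponent has a common value $U$ on the two channels, since they have the same $B$. Apply Lemma~\ref{lem:cross} with $\lambda=\lambda'=\min\{E',U\}$ at a minimizer $(P,a)$, for which $a=\delta\log(1/B)-U$. By \eqref{eq:binloss},
\begin{align}
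\min\{E',U\}\le C(P;W,W_t)-a\le U-\Lambda t+O(t^2).
\end{align}
The implied constants do not depend on the code. For small $t>0$ the right side is less than $U$, so the minimum on the left is $E'$. Since $U$ is at most both $E(R,W)$ and $E(R,W_t)$, we obtain the following.

\begin{theorem}\label{thm:bin}
Let $|\mcl X|=2$ and $|\mcl Y|\ge4$. There are channels $W_t$, with the same Bhattacharyya distances as $W$ and with rows at squared Hellinger distance $t$ from those of $W$, such that for every $R\in(0,\Rx)$, as $t\downarrow0$,
\begin{align}
\Eex(R,W)-\Lambda t-O(t^2)\le E(R,\{W,W_t\})\le\min\{E(R,W),E(R,W_t)\}-\Lambda t+O(t^2).
\end{align}
\end{theorem}

The constant $\Lambda$ is exact whenever the expurgated exponent is tight. It vanishes as $R\uparrow\Rx$, and from $\Rx$ onwards the expurgated exponent is dominated by the universally attainable random-coding exponent.

\begin{remark}
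Under the hypotheses of Theorem~\ref{thm:bin}, and for $0<R<\Rx$, the function $\Eex(R,\cdot)$ is universally attainable on some neighbourhood of $W$ \emph{if and only if} $E(R,W)>\Eex(R,W)$. Necessity follows from the theorem, because $\Eex(R,W_t)=\Eex(R,W)$. For sufficiency, a sequence that beats $\Eex$ on $W$ also beats it nearby, since $V^n\le e^{n\epsilon}W^n$ for $V$ close to $W$. By \eqref{eq:pair}, such a sequence has relative distance above $\delta_R$. A local affirmative answer to the question of \cite{ck81} would therefore improve the asymptotic Gilbert--Varshamov bound for binary codes.
\end{remark}

\section{MMI Decoding for Binary-Input Channels}\label{sec:mmi}

We now allow the codebook to be designed for $W$ and ask only that the decoder be MMI. Keep $0<R<\Rx$, and assume that $z(y)\triangleq\log(u_0(y)/u_1(y))$ takes at least four distinct values.

Suppose that the supremum of the exponents achieved with MMI decoding equals $E\triangleq E(R,W)$. A diagonal argument gives a sequence of rate $R$ that achieves $E$. Pass to constant-composition subcodes. Let $q_n$ be the average probability that some competitor in the subcode has strictly larger empirical mutual information with the output than the transmitted codeword. Then
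\begin{align}\label{eq:q}
q_n\le e^{-n(E-o(1))}.
\end{align}
Fix $\delta_1\in(\delta_0,\delta_R)$. Since $E\ge\delta_R\log(1/B)$, \eqref{eq:pair} shows that all relative distances eventually exceed $\delta_1$.

Let $(P,a)$ attain $U(W)\le E$, and let $\delta\ge\delta_1$ be its relative distance. We have $\delta<1$. Otherwise $a\le h_2(1)=0$ and $U(W)\ge\log(1/B)$, whereas \eqref{eq:pair} and the Plotkin bound give $E\le\frac12\log(1/B)$. Write $P_{00},P_{11}$ for the diagonal entries of $P$ and put $b\triangleq\delta/(2B)$. Then $(P_{00},P_{11})\ne(0,0)$, and $\delta>\delta_0$ gives $b>(1-\delta)/2\ge\sqrt{P_{00}P_{11}}$.

\emph{Step 1: an MMI error event more likely than the dominant pairwise ML error event.}
For a distribution $T$ on $(X,\bar X,Y)$, let $D(T)\triangleq\sum T(x,\bx,y)\log[T(y|x,\bx)/W(y|x)]$. The distribution
\begin{align*}
T^*(x,\bx,y)\triangleq P(x,\bx)u_x(y)u_{\bx}(y)/B_W(x,\bx)
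\end{align*}
satisfies $D(T^*)=C(P;W)$ and $T^*_{XY}=T^*_{\bar XY}$. Moreover, $\log[T^*_{XY}(0,y)/T^*_{XY}(1,y)]=g(z(y))$, where
\begin{align}
g(z)\triangleq z+\log(P_{00}e^z+b)-\log(P_{11}+be^z).
\end{align}
Differentiating twice shows that $g''(z)=0$ if and only if
\begin{align*}
\big(b-\sqrt{P_{00}P_{11}}\big)\big(\sqrt{P_{00}}\,e^z-\sqrt{P_{11}}\big)=0 ,
\end{align*}
which has at most one solution. By Rolle's theorem, $g$ agrees with an affine function at no more than three points. Hence $1$, $z(y)$ and $g(z(y))$ are linearly independent functions of $y$. We can therefore choose $\zeta$ with
\begin{align*}
\sum_y\zeta(y)=0,\qquad\sum_y\zeta(y)z(y)>0,\qquad\sum_y\zeta(y)g(z(y))<0 .
\end{align*}
Obtain $T$ from $T^*$ by adding $\tau\zeta(y)$ to each entry $(0,1,y)$. At $\tau=0$, the derivative of $D(T)$ is $-\sum_y\zeta(y)z(y)$. The derivative of $I_T(\bar X;Y)-I_T(X;Y)=H_T(X,Y)-H_T(\bar X,Y)$ is $-\sum_y\zeta(y)g(z(y))$. For all small $\tau>0$, therefore,
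\begin{align}\label{eq:T}
D(T)-a<U(W),\qquad I_T(\bar X;Y)>I_T(X;Y).
\end{align}

\emph{Step 2: outputs with many competitors are negligible.}
We use a Plotkin-type argument. Put $\varphi(x,y)\triangleq(-1)^x/u_x(y)$ and $\Gamma\triangleq\max\varphi^2$, and define
\begin{align*}
\Psi(m,\mb,\bs y)\triangleq\frac1n\sum_{i=1}^n\varphi(x_{m,i},y_i)\varphi(x_{\mb,i},y_i).
\end{align*}
Let two codewords be at distance $d_{m\mb}\ge n\delta_1$. Under the product distribution $B^{-d_{m\mb}}\sqrt{W^n(\bs y|\bs x_m)W^n(\bs y|\bs x_{\mb})}$, the mean of $\Psi$ is
\begin{align*}
-|\mcl Y|\Big(\frac{d_{m\mb}}{n\delta_0}-1\Big)\le-2\kappa,\qquad\kappa\triangleq\frac{|\mcl Y|}2\Big(\frac{\delta_1}{\delta_0}-1\Big)>0 .
\end{align*}
Call a triple $(m,\mb,\bs y)$ with $m\ne\mb$ \emph{exceptional} if $\Psi>-\kappa$. With $c\triangleq\kappa^2/(2\Gamma^2)$, Hoeffding's inequality gives
\begin{align}\label{eq:exc}
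\sum_{\text{exceptional}}\sqrt{W^n(\bs y|\bs x_m)W^n(\bs y|\bs x_{\mb})}\le e^{-cn}\sum_{m\ne\mb}B^{d_{m\mb}}=M_ne^{-n(c+U(W)+o(1))}.
\end{align}
Now fix $\bs y$ and a set of $k$ messages containing $j$ exceptional ordered pairs. The matrix $\Psi(\cdot,\cdot,\bs y)$ is a Gram matrix, so summing it over this set gives $0\le k\Gamma+j\Gamma-(k(k-1)-j)\kappa$. With $L\triangleq2+2\Gamma/\kappa$, it follows that
\begin{align}\label{eq:list}
k\ge L\quad\Longrightarrow\quad k(k-1)\le Lj .
\end{align}

\emph{Step 3: counting.}
Choose types $T_n\to T$ whose marginals $P_n$ on $\mcl X^2$ satisfy $(P_n,\frac1n\log N_n(P_n))\to(P,a)$. Let $\mcl A(\bs y)$ be the set of messages whose codewords have joint type $(T_n)_{XY}$ with $\bs y$. Define $\mcl A'(\bs y)$ in the same way from $(T_n)_{\bar XY}$. By \eqref{eq:T}, for large $n$ these sets are disjoint, and every member of $\mcl A'(\bs y)$ strictly beats every member of $\mcl A(\bs y)$ under MMI.

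All members of $\mcl A(\bs y)$ have the same likelihood $w_n$, which does not depend on $\bs y$. Since $T^*_{XY}=T^*_{\bar XY}$, we can fix $\tau$ so small that the members of $\mcl A'(\bs y)$ have likelihood at least $w_ne^{-cn/2}$. Counting the triples of type $T_n$ gives
\begin{align}\label{eq:count}
M_ne^{n(a-D(T)-o(1))}\le w_n\sum_{\bs y}|\mcl A(\bs y)|\,|\mcl A'(\bs y)| .
\end{align}
The outputs with $0<|\mcl A'(\bs y)|<L$ contribute at most $LM_nq_n$ to the right side. For those with $|\mcl A'(\bs y)|\ge L$, apply \eqref{eq:list} to $\mcl A(\bs y)\cup\mcl A'(\bs y)$ and then use \eqref{eq:exc}. They contribute at most $LM_ne^{-n(c/2+U(W)+o(1))}$. By \eqref{eq:q} and $E\ge U(W)$, the right side of \eqref{eq:count} is thus at most $M_ne^{-n(U(W)-o(1))}$. This contradicts \eqref{eq:T} and proves our last result.

\begin{theorem}\label{thm:mmi}
Let $|\mcl X|=2$, and suppose that the likelihood ratio $W(y|0)/W(y|1)$ takes at least four distinct values. For every $R\in(0,\Rx)$, the supremum of the exponents achieved on $W$ with MMI decoding, over all codebooks of rate $R$, is strictly smaller than $E(R,W)$.
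\end{theorem}

The hypothesis holds for almost every binary-input channel with at least four outputs. On such a channel, MMI decoding attains the expurgated exponent for $R\ge\Rx$, and it can do so for $R<\Rx$ only if the Gilbert--Varshamov bound can be beaten. The binary symmetric channel, on which MMI decoding attains the expurgated exponent at all rates \cite{ck81,mdg}, has only two likelihood ratios.

\appendices

\section{Proof of Lemma~\ref{lem:delta}}\label{app:delta}

Write $P_1(x,\bx)=\beta(x)\beta(\bx)B_W(x,\bx)$. The matrix $P_1/B_W$ has rank one, so $P_1\in\mcl S(W)$ and $\Delta(Q,W)\ge\E_{P_1}[d_W]=R_0-\Rx$. On $\mcl P(Q)$ we have
\begin{align*}
\E_P[d_W]+I(P)=D(P\|P_1)+R_0,\qquad R_0=2\sum_xQ(x)\log\frac{\beta(x)}{Q(x)} .
\end{align*}
Taking $P=Q\times Q$ gives $D_0>R_0$, because $B_W$ has rank at least two and so $P_1\ne Q\times Q$.

The vector $v=\sum_x\beta(x)u_x$ has unit norm, and $b(x)\triangleq\langle u_x,v\rangle=Q(x)/\beta(x)$. The matrix $B_W(x,\bx)-b(x)b(\bx)$ is the Gram matrix of the projections of the $u_x$ orthogonal to $v$, so it is positive semidefinite. For $P\in\mcl S(W)\cap\mcl P(Q)$, its inner product with $P/B_W$ is therefore nonnegative. By Jensen's inequality,
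\begin{align*}
1\ge\E_P\bigg[\frac{b(X)b(\bar X)}{B_W(X,\bar X)}\bigg]\ge\exp\big(\E_P[d_W]-R_0\big).
\end{align*}
Hence $\Delta(Q,W)\le R_0$.

If $|\mcl X|=2$, a member of $\mcl P(Q)$ is determined by $P(0,1)$. As $P(0,1)$ increases, $\E_P[d_W]$ increases and $\det(P/B_W)$ strictly decreases. The determinant vanishes at $P_1$, which therefore attains the maximum in \eqref{eq:delta}.

\section{Proof of Lemma~\ref{lem:rot}}\label{app:rot}

Since $|\mcl Y|\ge|\mcl X|+2$, there is a unit vector $w$ orthogonal to all the $u_x$ and to the vector $\omega$ with entries
\begin{align*}
\omega(y)\triangleq\sum_{x,\bx}\frac{P(x,\bx)}{B_V(x,\bx)}\,\xi_{\bx}\,u_x(y)\log\frac{u_x(y)}{u_{\bx}(y)} .
\end{align*}
Rotate the plane spanned by $v$ and $w$ through the angle $\theta$. This takes $u_x$ to
\begin{align*}
u_x^\theta\triangleq u_x+\xi_x\big[(\cos\theta-1)v+(\sin\theta)w\big].
\end{align*}
For small $\theta$ these unit vectors have positive entries, so $V_\theta(y|x)\triangleq u_x^\theta(y)^2$ is a channel. A rotation preserves inner products, which gives $B_{V_\theta}=B_V$. Computing $\langle u_x,u_{\bx}^\theta\rangle$ gives \eqref{eq:rot1}. Taking logarithms in \eqref{eq:rot1} shows that $\mu_{1/2}(P;V,V_\theta)$ equals the right side of \eqref{eq:rot2}.

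It remains to bound the gain from optimizing $s$. The derivative of $\mu_s(P;V,V_\theta)$ at $s=1/2$ is
\begin{align*}
\ell(\theta)\triangleq-2\sum_{x,\bx}\frac{P(x,\bx)}{\langle u_x,u_{\bx}^\theta\rangle}\sum_yu_x(y)u_{\bx}^\theta(y)\log\frac{u_x(y)}{u_{\bx}^\theta(y)} .
\end{align*}
By the symmetry of $P$, $\ell(0)=0$. At $\theta=0$, the derivative of $u_{\bx}^\theta$ is $\xi_{\bx}w$, which is orthogonal to every $u_x$. Hence $\ell'(0)=-2\langle w,\omega\rangle=0$, and $\ell(\theta)=O(\theta^2)$.

The quantity $-\partial_s^2\mu_s(P;V,V_\theta)$ is a $P$-average of variances of log-likelihood ratios. The rows of $V$ are distinct and $P$ is not diagonal, so it is at least some $\nu>0$ for all $s\in[0,1]$ and all small $\theta$. Therefore
\begin{align*}
0\le C(P;V,V_\theta)-\mu_{1/2}(P;V,V_\theta)\le\frac{\ell(\theta)^2}{2\nu}=O(\theta^4),
\end{align*}
which proves \eqref{eq:rot2}.

If $\mcl X=\{0,1\}$ and $\xi_0=-\xi_1$, then $\omega$ is a multiple of $(u_0+u_1)\log(u_0/u_1)$ for every symmetric $P$. So $w$ can be chosen independently of $P$. The constant $\nu$ is uniform when $P(0,1)$ is bounded away from zero.

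\end{document}
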